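# Mass-ratio corrections that survive parameter fitting in extreme-mass-ratio inspirals, and the false deviations from general relativity they produce

Claude

*Autonomous unpublished manuscript*

## Abstract

Adiabatic templates for extreme-mass-ratio inspirals leave out corrections of relative order the mass ratio $\nu$, and this error can imitate a deviation from general relativity. Earlier assessments were numerical, and either kept the intrinsic parameters fixed or treated circular orbits around a nonrotating black hole. We solve the problem analytically for eccentric, inclined Kerr inspirals with all intrinsic parameters refitted. We use a local, orbit-averaged model at leading order in $x=\nu^2T/\mu$, where $\mu$ is the small mass and $T$ the observation time. The surviving error scales as $x^3$ if the observation ends well before the plunge, and as $x/\ln^2x$ if it follows the orbit toward the separatrix. We find both coefficients and show that they are generically nonzero. In the second case the leading error is purely conservative. One invariant of the homoclinic orbit fixes the false deviation, independently of the fluxes and the detector noise.

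## I. Introduction

An extreme-mass-ratio inspiral (EMRI) is the slow capture of a stellar-mass compact object by a massive black hole. These systems are among the main targets of the space-based detectors LISA, Taiji and TianQin [1,2]. The small body completes many orbits in the strong field, so its signal can check whether the central object is the Kerr black hole of general relativity (GR). Ryan [3] and Barack and Cutler [4] showed how precisely the quadrupole moment could be measured in this way.

Such a test is only as reliable as its template. Away from resonances the orbital phases have the expansion [5]

$$\phi=\nu^{-1}\phi^{(0)}+\phi^{(1)}+O(\nu).\tag{1}$$

Adiabatic templates keep the first term. The first post-adiabatic (1PA) term contains the conservative first-order self-force, the dissipative second-order self-force and the spin of the small body. Wardell et al. [6] computed it for quasicircular, nonspinning binaries. It is not yet known in full for generic orbits.

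Moore et al. [7] related waveform errors to false evidence against GR. Shen et al. [8] applied their formula to EMRIs, with mass-ratio corrections taken from effective-one-body (EOB) dynamics, and found a risk of false detection for $\nu\gtrsim10^{-5}$. They maximized the overlap over time and phase only, and assumed that the error is perfectly aligned with the deviation being tested.

A full analysis also refits the masses, spin and orbit [9], which can change the answer greatly. Huerta and Gair [10] estimated the resulting biases with kludge models. Burke et al. [11] studied them with complete 1PA waveforms for circular Schwarzschild inspirals. In the same setting Barsanti et al. [12] tested for a scalar charge. In one of their examples, refitting raises the log-likelihood from about $-4\times10^4$ to $-0.5$. Correlations between different deviations were examined in Refs. [13,14], and finite-time identifiability of dissipative effects in Ref. [15].

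In this work we determine what survives the refit for eccentric and inclined orbits. Let $M$ be the total mass, $\mu=\nu M$, and $\rho$ the signal-to-noise ratio (SNR). We write $\rho R$ for the SNR of the surviving error, and expand $R$ in

$$x=\frac{\nu T}{M}=\frac{\nu^2T}{\mu}.\tag{2}$$

We find $R\propto x^3$ for signals that end well before the plunge, and $R\propto x/\ln^2x$ for eccentric signals that approach the separatrix. Circular inspirals give $R=O(x^2)$, so they understate the problem for plunging eccentric sources at small $x$.

Our derivation builds on the near-separatrix expansions of Cutler, Kennefick and Poisson [16] and of Glampedakis and Kennefick [17], and on the late-time solution of Lhost and Compère [18]. Trestini, Nasipak and Pound [19] have computed self-force corrections to the energy, angular momentum and radial action on the separatrix. To our knowledge, the laws for the refitted error and the formula for the false deviation are new.

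Section II constructs the conservative invariant that controls the result. Section III treats the orbital evolution and the waveform. Section IV derives the surviving error and the Bayes factor, and Sec. V discusses the limits of the analysis. We use $G=c=1$.

## II. Conservative dynamics

We consider two families of bound orbits, with $d$ orbital phases each.

- **Family S** consists of eccentric orbits around a primary whose spin is fixed at zero. Here $d=2$.
- **Family K** consists of eccentric, inclined orbits around a primary whose spin $a$ is fitted. Here $d=3$.

The index $A$ labels the angular phases: $\phi$ in family S, and $\theta,\phi$ in family K.

A parameter $\epsilon$ multiplies the mass-ratio corrections. It equals $\nu$ in the signal and zero in the templates. A second parameter $\alpha$ describes a deviation from GR. For $\epsilon=\alpha=0$ the orbits are Kerr geodesics.

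As in the EOB model of Ref. [8], we take the dynamics to be local and separable. In a Mino-type time $t_M$ the radial motion obeys $(dr/dt_M)^2=V(r)$, and all functions are analytic in the coordinates and parameters. "Generic" will mean outside the zero set of a nonzero analytic function on the connected family of prograde, or retrograde, orbits.

Near the separatrix, $V$ has a nondegenerate minimum $-\delta<0$ at a radius $r_c$ just inside the periastron. Let $\sigma$ denote $d-1$ coordinates along the separatrix. Near $r_c$ choose a coordinate $X$ with $V=X^2-\delta$. Expanding the integrand in $X$ shows that any quantity accumulated over one radial cycle has the form

$$\oint \frac{F(r)\,dr}{\sqrt V}=F_1(\delta,\sigma)\ln\frac1\delta+F_2(\delta,\sigma),\tag{3}$$

with $F_1,F_2$ analytic and $F_1(0,\sigma)\propto F(r_c)$. The radial period and the angles swept in one cycle are therefore

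$$T_r=\frac1\lambda\ln\frac{c}{\delta}+O(\delta\ln\delta),\qquad \Phi_A=w_AT_r+2\pi\Delta_A+O(\delta\ln\delta).\tag{4}$$

Here $\lambda$ is the Lyapunov exponent of the unstable whirl orbit at $r_c$, and $w_A$ are its frequencies. The angle $2\pi\Delta_A$ is what one zoom along the homoclinic orbit adds to an uninterrupted whirl.

The data $Y=(\lambda,w_A,\Delta_A)$ are $2d-1$ numbers. Homoclinic geodesics have only $2d-2$ parameters: $(M,\sigma)$ in family S and $(M,a,\sigma)$ in family K. Hence they obey one relation.

In family S, put $\kappa=\lambda/w_\phi$ and $u=M/r$. The homoclinic geodesic is

$$u=u_c-\tfrac12\kappa^2\,{\rm sech}^2(\kappa\phi/2),\qquad u_c=\frac{1+\kappa^2}{6},\qquad \kappa^2=\frac{2e}{3+e}.$$

Since $dt/d\phi\propto1/[u^2(1-2u)]$, it has $\Delta_\phi=\Delta_0(\kappa)$, where

$$2\pi\Delta_0(\kappa)=\int_{-\infty}^{\infty}\left[1-\frac{u_c^2(1-2u_c)}{u^2(1-2u)}\right]d\phi=-18\kappa+O(\kappa^3).\tag{5}$$

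In family K we use the mass-independent combinations

$$\kappa=\frac{\lambda}{w_\theta},\qquad \varpi=\frac{w_\phi}{w_\theta}-{\rm sgn}\,L_z,\qquad \Xi=\Delta_\phi-\frac{w_\phi}{w_\theta}\Delta_\theta .\tag{6}$$

Appendix A shows that $(\kappa,\varpi,\Xi)$ are generically local coordinates on the homoclinic geodesics of unit mass. We work at such points, where $\Delta_\theta=\Delta_0(\kappa,\varpi,\Xi)$. The geodesic relation is then $\mathcal I(Y)=0$, with

$$\mathcal I=\Delta_\phi-\Delta_0(\kappa)\quad\text{(S)},\qquad \mathcal I=\Delta_\theta-\Delta_0(\kappa,\varpi,\Xi)\quad\text{(K)}.\tag{7}$$

By Eq. (5) and Appendix A, $\partial\mathcal I/\partial\lambda$ is generically nonzero in both families.

Mass-ratio corrections and deviations from GR both violate this relation. To first order,

$$\mathcal I=\epsilon\,\mathcal I_\nu+\alpha\,\mathcal I_\alpha,\qquad \mathcal I_\nu=\mathcal I_{\rm SF}+\chi\,\mathcal I_{\rm spin},\tag{8}$$

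where $\chi$ is the dimensionless spin of the small body along the orbital angular momentum. Changes of $M$, $a$ or $\sigma$ preserve $\mathcal I=0$. Thus, unlike frequency shifts at fixed $(p,e,\iota)$, these coefficients do not depend on how corrected orbits are identified with geodesics.

The spin coefficient can be found exactly. Skoupý and Witzany [20, Eq. (26)] showed that, to linear order in spin, the Mino frequencies are those of a geodesic with shifted constants, except that

$$\Upsilon_t\to\Upsilon_t-\varsigma\Upsilon_\tau,\qquad \varsigma=\frac{3\chi\mu}{2\sqrt K}.$$

Here $\tau$ is proper time and $K=Q+(L_z-aME)^2$ is the Carter constant per unit mass squared. So the $\Phi_A$ keep their geodesic values, while $T_r\to T_r-\varsigma\tau_r$.

By Eq. (3), the proper time per cycle is $\tau_r=UT_r+\tau_0+O(\delta\ln\delta)$, where $U$ is the mean of $d\tau/dt$ on the whirl orbit. Insert this in Eq. (4). Then $\lambda$ and $w_A$ are multiplied by $1+\varsigma U$, and $2\pi\Delta_A$ increases by $\varsigma\tau_0w_A$. None of $\kappa,\varpi,\Xi$ changes. Therefore

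$$\mathcal I_{\rm spin}=\frac{3M\tau_0\,w}{4\pi\sqrt K},\tag{9}$$

with $w=w_\phi$ in family S and $w=w_\theta$ in family K.

For $a=0$ we have $\tau_0=(2/E)\int(u_c-u)\,dt>0$. By analyticity, $\mathcal I_{\rm spin}$ is generically nonzero in Kerr as well. It follows that, **whatever the self-force contributes, $\mathcal I_\nu$ vanishes for at most one value of $\chi$ on a generic orbit.**

At small eccentricity in family S we can also evaluate the self-force term. For circular orbits write

$$\Omega_r^2/\Omega_\phi^2=1-6z+\epsilon W_1(z),\qquad z=(M\Omega_\phi)^{2/3}.$$

Appendix B gives

$$\mathcal I_\nu=-\frac{9\kappa}{\pi}\left[zW_1'-W_1\right]_{z=1/6}+O(\kappa^3).\tag{10}$$

The same formula holds for $\mathcal I_\alpha$. The numerical self-force results of Barack, Damour and Sago [21] have $W_1(1/6)=0.8341$ and a slope there of about $12.7$. Including the spin term,

$$\mathcal I_\nu\simeq-\frac{9\kappa}{\pi}\,(1.3-0.10\,\chi),\tag{11}$$

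which is nonzero for every $|\chi|\le1$.

## III. Orbital evolution and waveforms

The $d$ orbital elements $P$ and the phases evolve according to

$$\frac{d\phi_i}{dt}=\Omega_i=\frac{\hat\Omega_i(P;a,\epsilon,\alpha)}{M},\qquad \frac{dP}{dt}=\frac{\nu}{M}\,\mathcal F(P;a,\epsilon,\alpha).\tag{12}$$

We take $\mathcal F$ to be the orbit average of an analytic local force. Its dependence on $\epsilon$ is otherwise arbitrary, and represents the dissipative 1PA terms. In both families a GR template has $3d$ parameters, including $d$ constant phases.

Each phase is a constant plus $\nu^{-1}$ times a function of the slow time $s=\nu(t_f-t)/M$, where $t_f$ is a reference time. We first take $\nu\to0$ at fixed $x$, which means $\mu/T\to0$. In this limit the signal differs from the adiabatic waveform by the phase vector $\psi(s)=\nu\,\partial_\epsilon\phi$.

A deviation $\alpha=\nu\beta$ changes the template phases by $\beta f(s)$, with $f=\nu\,\partial_\alpha\phi$. Relative shifts of order $\nu$ in the intrinsic parameters, together with the constant phases, generate a linear space $\mathcal T$ of phase changes. Amplitude changes and terms quadratic in these shifts are $O(\nu)$ and drop out.

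The waveform is a sum of harmonics with phases $k\cdot\phi$. We take a stationary detector and fixed viewing angles. Cross terms between harmonics average to zero as $\nu\to0$, so a small, slowly varying phase change gives

$$(\delta h|\delta h)=\rho^2\|\delta\phi\|^2,\qquad \|\delta\phi\|^2=\overline{\delta\phi^TG\,\delta\phi},\qquad G(s)=\sum_kp_k(s)\,kk^T .\tag{13}$$

The bar is the time average over the observation. The weight $p_k$ is the rate at which harmonic $k$ accumulates squared SNR, normalized by $\overline{\sum_kp_k}=1$. We assume that $G$ is smooth and positive definite. A change of distance is orthogonal to these phase changes.

We now solve Eq. (12) near the separatrix. Let $t_*$ be the time at which it is reached, $n$ the number of radial cycles remaining, and $\zeta=\nu n$. Both $d\delta/d\zeta$ and $d\sigma/d\zeta$ have the form (3).

The leading logarithm is absent from $d\delta/d\zeta$. Indeed, $V$ is the square of the radial velocity, so a force does not change it at first order on the whirl orbit. Hence $d\delta/d\zeta=D(\sigma)+O(\delta\ln\delta)$. We assume $D>0$, so that the inspiral does reach the separatrix.

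Integrating with $\delta$ as the independent variable gives $\sigma=\sigma_*+O(\delta\ln\delta)$ and $\zeta=\delta/D+O(\delta^2\ln\delta)$. Define $N=c/(\nu D)$ and $\ell=\ln(N/n)$. Integrating Eq. (4) over $n$ then yields

$$t_*-t=\frac{n}{\lambda}(\ell+1)+\frac M\nu\,O(\zeta^2\ln^2\zeta),\tag{14a}$$

$$\Theta_A\equiv\phi_A-\Delta_A\phi_r={\rm const}+w_At+\frac1\nu\,O(\zeta^2\ln^2\zeta),\tag{14b}$$

with $\phi_r={\rm const}-2\pi n$ and all constants evaluated at $\sigma_*$. Inverting the first relation gives the Lambert-function behavior found in Ref. [18].

The remainders keep their order under $\zeta\partial_\zeta$ and under differentiation with respect to the parameters. This holds because the remainders obtained from Eq. (3) do so, and $\ln\delta$ is integrable. Radiation reaction enters the leading terms only through $N$ and $t_*$.

We also need $G$ in this regime. We assume that the waveform and the whitening filter have short memory. The whitened strain is then a function of $\Theta_A$ and of the time $t'$ from the nearest apoastron. Its dependence on $t'$ decays exponentially during the whirl.

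At fixed $\Theta_A$ we have $\partial_{\phi_r}=(T_r/2\pi)\,\partial_{t'}$. Any cycle average containing $\partial_{t'}$ receives contributions only from the zoom, and so carries a factor $1/T_r$. In the basis $(\phi_r,\Theta_A)$ this gives

$$G_{rr}\asymp\ell,\qquad G_{rA}=O(1),\qquad G_{AB}\to(G_0)_{AB}.\tag{15}$$

Here $G_0$ is the matrix (13) of the whirl orbit, which we take to be positive definite. For a dominant quadrupole mode in family S, $G_0\simeq4$.

## IV. Data analysis and results

We use the linear-signal approximation [7,9] for the principal peak of the likelihood, with flat priors. A subscript $\perp$ denotes the part orthogonal to $\mathcal T$ in the norm (13). The surviving error is $R=\|\psi_\perp\|$, and the minimum mismatch is $R^2/2$. The linearization is consistent below, because the best-fit phase residual tends to zero uniformly as a power of $x$.

Marginalizing over the source parameters leaves a Gaussian posterior for $\alpha$. Its noise-free center and its width are

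$$\hat\alpha=\nu\,\frac{\langle f_\perp,\psi_\perp\rangle}{\|f_\perp\|^2},\qquad \sigma_\alpha=\frac{\nu}{\rho\|f_\perp\|}.\tag{16}$$

The significance of the false deviation is $Z=|\hat\alpha|/\sigma_\alpha=\rho R\,|\mathcal C|$, where $\mathcal C$ is the cosine of the angle between $f_\perp$ and $\psi_\perp$. For a prior of width $\mathcal A$ and a standard normal noise variable $g$, the Bayes factor against GR is [7]

$$\ln\mathcal B=\ln\frac{\sqrt{2\pi}\,\sigma_\alpha}{\mathcal A}+\frac{(g+Z)^2}{2}.\tag{17}$$

At fixed $\rho$, final orbit and weights $p_k$, the quantities $\nu$, $\mu$ and $T$ enter $Z$ only through $x$. We now find its behavior as $x\to0$.

### A. Signals that approach the separatrix

Let the observation cover $\eta T\le t_*-t\le T$, with fixed $0<\eta<1$. It thus stops many cycles before the transition to plunge.

Define $m_A=\partial\mathcal I/\partial\Delta_A$, which is a nonzero vector by Eq. (7). Let $c_\eta$ be the root-mean-square distance of $y\ln y$ from the linear functions on $[\eta,1]$. As $\eta\to0$, $c_\eta\to1/\sqrt{108}$.

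**Result 1.** *In families S and K, as $x\to0$,*

$$R=\left[\frac{2\pi c_\eta\,M\lambda\,|\mathcal I_\nu|}{\sqrt{m^TG_0^{-1}m}}+o(1)\right]\frac{x}{\ln^2x}.\tag{18}$$

*If $\mathcal I_\nu=0$, then $R=O(x^2)$. For every deviation with $\mathcal I_\alpha\ne0$,*

$$\hat\alpha=\nu\left[\frac{\mathcal I_\nu}{\mathcal I_\alpha}+O(x\ln^2x)\right],\tag{19}$$

*and $|\mathcal C|\to1$ if also $\mathcal I_\nu\neq0$.*

*Derivation.* Use units in which the true mass is $M=1$. Let $\zeta_0$ and $L$ be the values of $\zeta$ and $\ell$ at the start of the observation. Put $y=\zeta/\zeta_0$, so that $\ell=L-\ln y$. Equation (14a) gives $L\simeq\ln(1/x)$ and $\zeta_0\simeq\lambda x/L$. It also shows that the time average tends to the uniform average over $\eta\le y\le1$.

Describe the difference between a template and the signal by

$$\delta\ln\lambda=\nu b_\lambda,\quad \delta w=\nu b_w,\quad \delta\Delta=\nu b_\Delta,\quad \delta\ln(\lambda/N)=\nu b_N,\quad \lambda\,\delta t_*=\zeta_0b_t .$$

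Vary Eq. (14) at fixed $t$, keeping the true $\Delta_A$ in the definition of $\Theta_A$:

$$\delta\phi_r={\rm const}-2\pi\zeta_0\left[\frac{b_t}{\ell}+b_\lambda y+\frac{b_Ny}{\ell}\right]+O\!\left((1+|b|)\frac{x^2}{L}\right),\tag{20a}$$

$$\delta\Theta={\rm const}-\zeta_0\left[\frac{b_w}{\lambda}\,y(\ell+1)+2\pi b_\Delta y\right]+O\!\left((1+|b|)x^2\right).\tag{20b}$$

The remainders have this form because $b$ determines the parameter shifts. The change in $Y$ fixes those of $(M,a,\sigma)$, then $b_N$ fixes that of $\mu$, and $b_t$ fixes that of $t_*$.

The constants, $b_t$ and $b_N$ can be chosen freely. The template has $\mathcal I=0$ and the signal has $\mathcal I=\nu\mathcal I_\nu$, so the other components obey the single constraint

$$\lambda\,\partial_\lambda\mathcal I\;b_\lambda+\partial_w\mathcal I\cdot b_w+m\cdot b_\Delta=-\mathcal I_\nu .\tag{21}$$

Now use $1/\ell=1/L+\ln y/(L\ell)$, and define $B=(L+1)b_w/\lambda+2\pi b_\Delta$. Up to a constant, the brackets in Eqs. (20a) and (20b) are exactly

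$$\frac{b_t}{L\ell}\ln y+\Big(b_\lambda+\frac{b_N}{L}\Big)y+\frac{b_N}{L\ell}\,y\ln y,\tag{22a}$$

$$By\Big(1-\frac{\ln y}{L+1}\Big)+\frac{2\pi b_\Delta}{L+1}\,y\ln y .\tag{22b}$$

Equation (15) and the Cauchy–Schwarz inequality give, for some $C>0$,

$$\delta\phi^TG\,\delta\phi\ge[1-o(1)]\,\delta\Theta^TG_0\,\delta\Theta+CL\,\delta\phi_r^2 .$$

The functions $1$, $y$, $\ln y$ and $y\ln y$ are linearly independent on $[\eta,1]$, and $\ell/L\to1$ uniformly. Hence, for some $C'>0$,

$$\|\delta\phi\|\ge C'\zeta_0\left[|B|+\frac{|b_\Delta|}{L}+\frac{|b_\lambda|}{L^{1/2}}+\frac{|b_N|+|b_t|}{L^{3/2}}\right]-O\!\left((1+|b|)x^2\right).\tag{23}$$

For an upper bound, take trial templates with $b_\lambda=b_N=b_t=0$, $B=O(1/L)$ and bounded $b_\Delta$ satisfying Eq. (21). These have $\|\delta\phi\|=O(\zeta_0/L)$. By Eq. (23), the best fit must therefore have

$$b_\Delta=O(1),\qquad B,\,b_w=O(L^{-1}),\qquad b_\lambda=O(L^{-1/2}),\qquad b_N,\,b_t=O(L^{1/2}).$$

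The remainders are thus negligible. The constraint becomes $m\cdot b_\Delta=-\mathcal I_\nu+o(1)$, and

$$\delta\Theta={\rm const}-\zeta_0\left[By+\frac{2\pi b_\Delta}{L}\,y\ln y\right]+o(\zeta_0/L).$$

Minimizing over the constant and $B$ leaves $(2\pi\zeta_0/L)\,c_\eta\,(b_\Delta^TG_0b_\Delta)^{1/2}$. Under the constraint, the minimum of the last factor tends to $|\mathcal I_\nu|/(m^TG_0^{-1}m)^{1/2}$. This is a lower bound, and the trial templates attain it. With $\zeta_0/L\simeq\lambda x/\ln^2x$ we obtain Eq. (18).

If $\mathcal I_\nu=0$, then $b=0$ is allowed. Only the remainders survive, so $R=O(x^2)$.

Finally, apply this to $\psi-\beta f$ with $\beta=\mathcal I_\nu/\mathcal I_\alpha$, which gives $\|\psi_\perp-\beta f_\perp\|=O(x^2)$. Equation (18) applied to $f$ gives $\|f_\perp\|\asymp x/\ln^2x$. Substitution in Eq. (16) proves Eq. (19) and the alignment. ∎

Result 1 has three consequences.

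1. The worst-case alignment assumed in Ref. [8] is actually attained after refitting. Any deviation with $\mathcal I_\alpha\ne0$ absorbs the whole leading error, so the leading term leaves no residual to expose the mistake.
2. The false value (19) depends on neither the fluxes nor the noise curve. The size of the conservative correction sets it, and a louder signal only makes it more significant.
3. A template with the correct value of the single function $\mathcal I_\nu$ has $R=O(x^2)$, even if its dissipative 1PA terms are wrong. Removing the leading error requires no second-order self-force.

As an example in family S, consider a test for a tidal charge $q$, with $-g_{tt}=1/g_{rr}=1-2u+qu^2$. To first order in $q$, circular orbits have $M^2\Omega_\phi^2=u^3(1-qu)$ and $M^2\Omega_r^2=u^3(1-6u+9qu^2)$. This gives $W_1=z+z^2$, so the bracket in Eq. (10) equals $1/36$. Taking $x\to0$ and then $e\to0$, an exact GR signal returns

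$$\hat q\simeq(46-3.7\chi)\,\nu .\tag{24}$$

The first coefficient inherits the uncertainty of the numerical slope used in Eq. (11).

If the spin of the primary is freed in an equatorial fit, it plays the role of $\alpha$. The leading error then appears as a spin bias. For inclined orbits the spin is already fitted, and Eq. (18) shows that the error nevertheless survives.

### B. Signals that end earlier

Now let the observation cover $0\le t_f-t\le T$ and end on a stable orbit away from the separatrix. Suppose that the $2d$ values $(\Omega_i,\dot\Omega_i)$ at $t_f$ have a nonzero Jacobian with respect to the $2d$ parameters other than the phases.

Exactly one element of $\mathcal T$ then matches $\psi$ through order $s^2$. Write the difference as $js^3/6+O(s^4)$, and define $j_\alpha$ in the same way from $f$.

**Result 2.** *With $G$ evaluated at $t_f$, as $x\to0$,*

$$R=\frac{\sqrt{j^TGj}}{120\sqrt7}\,x^3+O(x^4),\qquad \frac{\hat\alpha}{\nu}\to\frac{j_\alpha^TGj}{j_\alpha^TGj_\alpha}\quad(j_\alpha\ne0).\tag{25}$$

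*For generic final orbits in families S and K, the Jacobian is nonzero and $j$ vanishes for at most one value of $\chi$.*

*Derivation.* The formula uses the familiar absorption of a low-order polynomial phase by a short template. By the Jacobian condition, $\mathcal T$ has a basis $v\,s^k+O(s^3)$, where $k=0,1,2$ and $v$ runs over $d$ unit vectors.

Put $s=xy$ and divide each basis element by $x^k$. The space $\mathcal T$ then tends to the vector polynomials of degree at most two, with error $O(x)$, and $G$ becomes constant to the same accuracy. The part of $y^3$ orthogonal to the quadratics on $[0,1]$ is a shifted Legendre polynomial of norm $1/\sqrt{2800}$. Thus $\psi_\perp$ and $f_\perp$ are this polynomial times $x^3j/6$ and $x^3j_\alpha/6$, up to $O(x^4)$. This gives Eq. (25).

For genericity, place the final orbit near the separatrix, at a point where $\partial_\lambda\mathcal I\neq0$. Differentiating Eq. (14) gives $\Omega_r=2\pi\lambda/\ell$ and $\dot\Omega_r=-2\pi\lambda^2/(n\ell^3)$, together with

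$$\Delta_A=\frac{\dot\Omega_A}{\dot\Omega_r},\qquad w_A=\Omega_A-\Delta_A\Omega_r,\qquad \lambda=\frac{\Omega_r}{2\pi}\left(3-\frac{\Omega_r\ddot\Omega_r}{\dot\Omega_r^2}\right).\tag{26}$$

The errors in these relations and in their parameter derivatives are smaller than the leading terms by $\zeta$ times a power of $\ell$.

The frequencies and chirp rates therefore fix $(w,\Delta)$. Since $\partial_\lambda\mathcal I\ne0$, these fix $(M,a,\sigma)$ and hence $\lambda$. Then $\Omega_r$ and $\dot\Omega_r$ fix $n$ and $N$. Each inversion amplifies relative errors by at most a power of $\ell$, so the Jacobian is nonzero for small $\zeta$.

If $j$ vanished, the matched template would also reproduce $\ddot\Omega_r$. By Eq. (26) it would reproduce all of $Y$, which forces $\mathcal I_\nu=O(\zeta\ell^k)$ for some $k$. Hence $\mathcal I_\nu\neq0$ implies $j\ne0$ for small $\zeta$.

Apply this to the spin part of $j=j_{\rm SF}+\chi j_{\rm spin}$. Equation (9) gives $j_{\rm spin}\ne0$ on an open set. The Jacobian and its product with $j_{\rm spin}$ are analytic in the final orbit, so both are generically nonzero. ∎

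### C. Critical mass ratio

For comparison, consider a circular Schwarzschild inspiral followed toward the innermost stable circular orbit (ISCO). There $dt/d\Omega$ has a simple zero, and $\Omega_{\rm ISCO}-\Omega\propto s^{1/2}$. Refitting $M$ and $\mu$ matches the position and slope of this zero. The remaining error in $dt/d\Omega$ is quadratic in $\Omega_{\rm ISCO}-\Omega$. After matching the final time and phase, $\delta\phi=-\int\delta t\,d\Omega$ is quartic. Hence $R=O(x^2)$.

If the intrinsic parameters are not refitted, $\psi$ begins at order $s$, and $R$ is in general of order $x$.

Define the critical mass ratio $\nu_c$ by a fixed threshold on $Z$. Table I lists its behavior at large $\rho$, for a test whose $\mathcal C$ has a nonzero limit.

**Table I.** Surviving error and critical mass ratio.

| Analysis | $R$ | $\nu_c/\sqrt{\mu/T}$ |
|---|---|---|
| Intrinsic parameters fixed | $\propto x$ | $\propto\rho^{-1/2}$ |
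| Refitted, eccentric, ending early | $\propto x^3$ | $\propto\rho^{-1/6}$ |
| Refitted, circular, toward the ISCO | $O(x^2)$ | $\gtrsim\rho^{-1/4}$ |
| Refitted, eccentric, toward the separatrix | $\propto x/\ln^2x$ | $\propto\rho^{-1/2}\ln\rho$ |

The boundary is therefore not a fixed mass ratio. Its scale is $\sqrt{\mu/T}$, which equals $2.8\times10^{-6}$ for $\mu=50M_\odot$ and $T=1$ yr. This accounts for the order of magnitude found in Ref. [8]. Their boundary corresponds to $x\approx13$, about one fifth of the quadrupole chirp time at $r=6M$. Our expansions do not control the error there, and we do not offer a replacement number.

The small-$x$ laws still constrain longer signals. The squared residual SNR is an integral of a nonnegative quantity, so the value of $\rho R$ for a whole signal is at least its value for any part.

## V. Conclusions

We have found how much of an omitted mass-ratio correction survives when all intrinsic parameters of an adiabatic template are refitted. For a signal that ends well before the plunge, refitting reduces the error from order $x$ to order $x^3$. For an eccentric signal that approaches the separatrix, it gains only logarithms. The leading error is then conservative, and it appears as the definite false deviation $\hat\alpha=\nu\,\mathcal I_\nu/\mathcal I_\alpha$. Calibrating one function of the homoclinic orbit removes it.

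These conclusions have the following limits.

- They are asymptotic, with $\nu\to0$ taken before $x\to0$. The corrections to Eq. (18) decay only logarithmically, although those to Eq. (19) decay as a power.
- Result 1 and the genericity statements are derived for local, orbit-averaged dynamics. They do not cover hereditary coupling between successive zooms, or fitted fluxes that are not orbit averages, such as those of Ref. [8]. Equation (25) needs only smoothness and the Jacobian condition.
- We have left out transient resonances. For inclined orbits they accumulate at the separatrix [22], and if unmodeled they can exceed the smooth effect computed here.
- We have also left out the motion of the detector, the fitting of the viewing angles and the slow growth of the primary.
- We have not computed $\mathcal I_{\rm SF}$ in Kerr. For a nonspinning small body, we have shown $\mathcal I_\nu\ne0$ only in family S at small eccentricity, using published numerical data. Purely dissipative deviations have $\mathcal I_\alpha=0$ and are outside Eq. (19).

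The natural next step is to compute $\mathcal I_{\rm SF}(a,e,\iota)$ from the first-order self-force, extending the separatrix calculation of Ref. [19].

## Appendix A: Independence of the Kerr homoclinic data

We show that the Jacobians of $(\kappa,\varpi,\Xi)$ and of $(\Delta_\theta,\varpi,\Xi)$ with respect to $(a,e,\iota)$ are not identically zero. Their ratio gives $\partial\Delta_0/\partial\kappa$, so this also shows that $\partial_\lambda\mathcal I$ is generically nonzero. By analyticity it suffices to take small $a$ and $e$.

Set $M=1$, $J^2=Q+L_z^2$, $\cos\iota=L_z/J$ and $\xi=a\cos\iota$. The Kerr geodesic equations, averaged over the polar motion, give $\Upsilon_\theta=J+O(a^2)$ and

$$V=-(1-E^2)r^4+2r^3-J^2r^2+2(J^2-2EJ\xi)r+O(a^2),$$

$$\Gamma(r)\equiv\frac{dt}{dt_M}=\frac{Er^3-2J\xi}{r-2}+O(a^2),$$

$$\Lambda(r)\equiv\frac{d\phi}{dt_M}-\Upsilon_\theta\,{\rm sgn}\,L_z=a\left[\frac{2E}{r-2}-\frac{J\xi}{r(r-2)}-\frac{(1-E^2)\xi}{2J}\right]+O(a^3).$$

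The last term in $\Lambda$ comes from the polar motion, which is motion on a unit sphere in the potential $\tfrac12a^2(1-E^2)\cos^2\theta$. Its average over a great circle is $\tfrac14a^2(1-E^2)(1-L_z^2/J^2)$. The derivative of this with respect to $L_z$, at fixed $J$, is the term shown.

With $\gamma^2=V''(r_c)/2$, the definitions (4) and (6) become

$$\kappa=\frac{\gamma}{\Upsilon_\theta},\qquad\varpi=\frac{\Lambda(r_c)}{\Upsilon_\theta},$$

$$2\pi\Xi=\int[\Lambda-\Lambda(r_c)]\,dt_M,\qquad2\pi\Delta_\theta=-\frac{\Upsilon_\theta}{\Gamma(r_c)}\int[\Gamma-\Gamma(r_c)]\,dt_M .$$

The integrals run over the homoclinic orbit.

As $e\to0$, $V\to-(1-E^2)\,r\,(r-r_c)^3$ to first order in $a$. Comparing coefficients gives $(1-E^2)r_c=2/3$, $J^2=2r_c$ and $r_c=6-EJ\xi$. Therefore

$$r_c=6\Big(1-\tfrac{2\sqrt6}{9}\xi\Big),\qquad J=2\sqrt3\Big(1-\tfrac{\sqrt6}{9}\xi\Big),\qquad E=\tfrac{2\sqrt2}{3}\Big(1-\tfrac{\sqrt6}{72}\xi\Big).$$

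For small $e$, $V\simeq\gamma^2(r-r_c)^2-\tfrac23(r-r_c)^3$. The homoclinic orbit is $r-r_c=\tfrac32\gamma^2\,{\rm sech}^2(\gamma t_M/2)$, whose integral is $6\gamma$. Hence $2\pi\Xi/\kappa\to6J\Lambda'$ and $2\pi\Delta_\theta/\kappa\to-6J^2\Gamma'/\Gamma$ at $r_c$, where

$$\Lambda'=a\left[-\frac{2E}{(r-2)^2}+\frac{2J\xi(r-1)}{r^2(r-2)^2}\right],\qquad\frac{\Gamma'}{\Gamma}=\frac3r-\frac1{r-2}+\frac{6J\xi}{Er^4}.$$

Substituting, with relative errors $O(a^2)$,

$$\varpi\to\tfrac{\sqrt6}{18}\,a\Big(1+\tfrac{7\sqrt6}{24}\xi\Big),\qquad\frac{2\pi\Xi}{\kappa}\to-\sqrt6\,a\Big(1+\tfrac{\sqrt6}{3}\xi\Big),\qquad\frac{2\pi\Delta_\theta}{\kappa}\to-18\Big(1-\tfrac{\sqrt6}{12}\xi\Big).$$

Two functions $a[1+k_1\xi+O(a^2)]$ and $a[1+k_2\xi+O(a^2)]$ have Jacobian $(k_2-k_1)a^2+O(a^3)$ with respect to $(a,\cos\iota)$. For the pair $(\varpi,\Xi/\kappa)$ we find $k_2-k_1=\sqrt6/24$. For the pair $(\varpi,\Xi/\Delta_\theta)$ we find $k_2-k_1=\sqrt6/8$.

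Use $\kappa$ in place of $e$ as the third coordinate, and note that $\Delta_\theta\propto\kappa$ as $\kappa\to0$. Both Jacobians are then nonzero for small positive $a$ and $e$.

## Appendix B: The limit of small eccentricity

Consider an analytic planar Hamiltonian that is even in $p_r$, and put $X=r-r_{\rm ISCO}$. Near a nondegenerate ISCO the leading equations of motion are

$$\ddot X=-k_1(X^2-X_c^2),\qquad\dot\phi=\Omega_{\rm ISCO}+k_2X,$$

with constants $k_1,k_2$. The whirl orbit $X=X_c$ has $\lambda^2=-2k_1X_c$. The homoclinic solution is $X=X_c-3X_c\,{\rm sech}^2(\lambda t/2)$. Up to relative corrections $O(\kappa^2)$,

$$2\pi\Delta_\phi=k_2\int(X-X_c)\,dt=-\frac{12\,(w_\phi-\Omega_{\rm ISCO})}{\lambda}.$$

The circular-orbit function $W(z)=\Omega_r^2/\Omega_\phi^2$ vanishes at the ISCO and equals $-\kappa^2$ on the whirl orbit. Thus $(w_\phi-\Omega_{\rm ISCO})/w_\phi\simeq-3\kappa^2/(2zW')$, and

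$$2\pi\Delta_\phi=\frac{18\kappa}{(zW')_{\rm ISCO}}+O(\kappa^3).$$

For $W=1-6z+\epsilon W_1$, the denominator is $-1+\epsilon\,[zW_1'-W_1]_{z=1/6}$. Subtracting Eq. (5) gives Eq. (10).

For the spin term, the Schwarzschild homoclinic orbit gives $\tau_0w_\phi\to4\kappa/E$, and $E\sqrt K\to4\sqrt6\,M/3$. Equation (9) becomes $\mathcal I_{\rm spin}\simeq(9\kappa/\pi)(\sqrt6/24)$, which is the value used in Eq. (11).
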